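\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Max}{\mathcal M}
\newcommand{\Cd}{\mathsf C_d}
\newcommand{\W}{\mathsf W}

\title{An endpoint sampling principle for discrete Euclidean balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the maximal operator over discrete Euclidean balls in $\Z^d$,
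restricted to radii $t\ge\sqrt d\,(\log d)^3$, has the same weak type $(1,1)$
norm as the continuous operator, up to a factor $1+o(1)$. With the recent
continuous endpoint theorem, this gives a dimension-free weak type $(1,1)$
inequality. The result holds on every lattice, and in that generality the
threshold is optimal up to the logarithm. The proof rests on a sampling
principle for level sets. Smaller radii in $\Z^d$ are not settled here; we show
that they contain the endpoint problem for symmetric convolution powers.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Denote by $B$ the closed unit ball of $\R^d$. For a positive measure $\mu$ put
\[
 \Max\mu(\xi)=\sup_{t>0}\frac{\mu(\xi+tB)}{|tB|},
\]
and for a function $F$ take $d\mu=|F|\,d\xi$. Let $\Cd$ be the norm of $\Max$
from $L^1(\R^d)$ to $L^{1,\infty}(\R^d)$. The $L^p$ norms of $\Max$, $p>1$, are
bounded in $d$ by a theorem of Stein. Stein and Str\"omberg \cite{SS} showed
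that $\Cd=O(d)$ and asked whether $\Cd$ is bounded as well. Spector and
Stockdale \cite{SpSt} lowered the estimate to $O(\sqrt d\log d)$. Wang, Yu,
Zhang, Zhang and Zhao \cite{WYZZZ} then obtained $O(\log\log d)$ and, in a
revision of their preprint, a bound independent of $d$.

For a lattice $\Lambda\subset\R^d$ of full rank, the discrete averages are
\[
 M_tf(x)=\frac1{\#(\Lambda\cap tB)}\sum_{y\in\Lambda\cap tB}f(x-y),
 \qquad x\in\Lambda .
\]
We write $\W(\Lambda,T)$ for the least constant $W$ such that
\[
 \#\Big\{x\in\Lambda:\sup_{t\ge T}|M_tf(x)|>\alpha\Big\}
 \le\frac W\alpha\|f\|_{\ell^1(\Lambda)}
 \qquad\text{for all }f\text{ and all }\alpha>0 .
\]
On $\Z^d$ the theory for $p>1$ is now complete. Bourgain, Mirek, Stein and
Wr\'obel \cite{BMSW-large} treated the radii $t\ge Cd$. Hormozi, Niksi\'nski
and Wr\'obel \cite{HNW} answered Stein's discrete question by proving
dimension-free $\ell^p$ bounds over all radii, and Jin and Su \cite{JS} gave
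another proof. Other lattices can behave differently: the ellipsoids of
\cite{BMSW-cubes} have maximal norms at least $c_p(\log d)^{1/p}$.

What remains on $\Z^d$ is the endpoint, that is, the discrete form of the
Stein--Str\"omberg question:
\begin{equation}
 \text{is }\ \sup_{d\ge1}\W(\Z^d,0)\ \text{ finite?}
 \label{eq:question}
\end{equation}
The method of \cite{HNW,JS} does not reach it. There the ball multiplier is
approximated by discrete Gaussians, with a remainder that decays on $\ell^2$
but is only bounded on $\ell^1$. The sum of the remainders over the radii is
then under control only for $p>1$.

We prove the endpoint estimate down to a logarithmic distance from the critical
radius $\sqrt d$, with asymptotically the best constant and on all lattices.
Let $\lambda_d(\Lambda)$ be the least $r$ for which $\Lambda\cap rB$ spans
$\R^d$; thus $\lambda_d(\Z^d)=1$.

\begin{theorem}[Endpoint comparison on arbitrary lattices]
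\label{thm:main}
There is an absolute constant $C$ with the following property. Let $d\ge1$,
let $0<\eps\le1/3$, let $\Lambda\subset\R^d$ be a lattice, and suppose that
\begin{equation}
 T\ge C\eps^{-3}\sqrt d\,\big(\log(d/\eps)\big)^{5/2}\lambda_d(\Lambda).
 \label{eq:threshold}
\end{equation}
Then
\[
 \Cd\le\W(\Lambda,T)\le(1+\eps)\,\Cd .
\]
\end{theorem}

The content is the upper bound. It does not use any estimate for $\Cd$.
Inserting the continuous theorem of \cite{WYZZZ} gives the following.

\begin{corollary}[Dimension-free weak type inequality]
\label{cor:main}
There is an absolute constant $C$ such that, with
$T_d=C\sqrt d\,(\log 3d)^{5/2}$,
\[
 \#\Big\{x\in\Z^d:\sup_{t\ge T_d}|M_tf(x)|>\alpha\Big\}
 \le\frac C\alpha\|f\|_{\ell^1(\Z^d)}
\]
for all $d$, $f$ and $\alpha>0$. The same bound holds for the maximal operator
over the sets $tE\cap\Z^d$, $t\ge1$, whenever $E$ is a centered ellipsoid
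containing $T_de_1,\dots,T_de_d$.
\end{corollary}

For general lattices the power $\sqrt d$ in \eqref{eq:threshold} cannot be
lowered. This is so even for lattices arbitrarily close to $\Z^d$, and for
every finite $p$.

\begin{theorem}[Failure below the critical radius]
\label{thm:sharp}
Let $n,J$ be positive integers with $2^{J+1}n\le d$, and let $0<\delta\le1$.
There are $a_1,\dots,a_d\in[1-\delta,1]$ such that, on the lattice
$a_1\Z\times\dots\times a_d\Z$, the operator
$\sup_{\sqrt{n-1}\le t\le\sqrt n}|M_t|$ has weak type $(1,1)$ norm at least
$J/8$, and $\ell^p$ norm at least $J^{1/p}/8$ for $1<p<\infty$.
\end{theorem}

Hence the supremum of $\W(\Lambda,T)$ over lattices with
$\lambda_d(\Lambda)\le1$ tends to infinity whenever $T=o(\sqrt d)$.

These results fall short of \eqref{eq:question}: for $\Z^d$ itself we have no
dimension-free estimate below $T_d$. The missing range contains a separate
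problem from ergodic theory.

\begin{proposition}[Small radii and convolution powers]
\label{prop:powers}
Let $\rho$ be a symmetric probability measure on a countable abelian group $G$.
Then the weak type $(1,1)$ norm of $F\mapsto\sup_{n\ge1}|\rho^{*n}*F|$ on $G$ is
at most $\liminf_{d\to\infty}\W(\Z^d,0)$.
\end{proposition}

For $G=\Z$, weak type bounds for convolution powers are known under
unimodality \cite{BJR}, a second moment condition \cite{BC}, or regularity of
$\widehat\rho$ \cite{Cuny}. We know of no such bound for an arbitrary symmetric
measure.

\begin{remark}[Comparison with earlier transference results]
The comparison principle of \cite{BMSW-cubes} applies to every symmetric convex
body, once the dilate contains a cube of side comparable to $d$. For the ball
this means $t\gtrsim d^{3/2}$, which was improved to $t\gtrsim d$ in
\cite{BMSW-large}. Both arguments move each lattice point within its unit cell
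and compare the two balls. The sampling principle of Magyar, Stein and Wainger
\cite{MSW} works instead with multipliers and operator norms. Theorem
\ref{thm:main} comes from comparing the distribution functions of the two
maximal functions. The lower bound in it is, for $\Z^d$, the observation of
Kosz, Mirek, Plewa and Wr\'obel \cite[Theorem~1]{KMPW}.
\end{remark}

\subsection{Level sets and proof strategy}

Regard $f\ge0$ as an atomic measure $\mu$ on $\R^d$. Put $\sigma=t/\sqrt d$,
the size of a typical coordinate in $tB$. At the cost of a factor $1+O(\eps)$,
we replace the normalized ball by an analytic kernel $K_t$ and the radii by a
geometric sequence $t_j$. We must then count the lattice points at which one of
the functions $u_j=K_{t_j}*\mu$ exceeds $1$.

A move across a unit cell can change $u_j$ by a factor as large as
$\exp(cd/\sigma^2)$. So $u_j$ is far from constant on cells when $t\ll d$.
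Averaging over the cell does not help, because weak $L^1$ is not normable.
Along a \emph{single} coordinate, however, $u_j$ is smooth at scale $\sigma$.
We therefore pass from counting measure to Lebesgue measure in $d$ steps, one
coordinate at a time, and apply each step to the nonlinear function
\[
 \Phi=\Psi\Big(\sum_ju_j^{q_j}\Big).
\]
Here $\Psi$ is a smooth step, and the exponents $q_j$ are logarithmic in $j$.
The function $\Phi$ lies between the indicators of two nearby level sets of
$\max_ju_j$.

Poisson summation bounds the error in step $i$ by an integral of
$|\partial_i^k\Phi|$. The main estimate, Lemma~\ref{lem:derivative}, dominates
this derivative pointwise by an expression \emph{linear} in $\mu$. This is what
allows an error term of the form $\eps\|f\|_1$. With $k\simeq\log d$, and
$\eps$ fixed, the total error is a power of $d$ times
$(C(\log d)^{5/2}/\sigma)^k$, which explains \eqref{eq:threshold}.

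Replacing one variable at a time is Lindeberg's method \cite{Lindeberg}. Its
use with a smoothed maximum is familiar from the work of Chatterjee
\cite{Chatterjee} and of Chernozhukov, Chetverikov and Kato \cite{CCK}. Summing
Gaussians along Gram--Schmidt directions is standard in lattice cryptography
\cite{GPV}. The example in Theorem~\ref{thm:sharp} places the ellipsoid
construction of \cite{BMSW-cubes} in the outer layer of a larger ball.

\paragraph{Organization.}
Section~\ref{sec:setup} fixes coordinates and records the external inputs.
Sections~\ref{sec:replacement} and~\ref{sec:sampling} prove the sampling
principle. Section~\ref{sec:kernels} constructs the smoothed balls, and
Section~\ref{sec:assembly} deduces Theorem~\ref{thm:main}. Radii below the
threshold are the subject of Section~\ref{sec:below}.

\section{Lattice balls and notation}
\label{sec:setup}

The letter $C$ and the symbol $O(\cdot)$ refer to absolute constants. We write
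$\|\mu\|$ for the total mass of $\mu$, $\det\Lambda$ for the covolume of
$\Lambda$, and $V_i$ for the span of $e_1,\dots,e_i$, with $V_0=\{0\}$.

\begin{lemma}[triangular basis]
\label{lem:basis}
After an orthogonal change of coordinates, $\Lambda$ has a basis
$v_1,\dots,v_d$ with
\[
 v_i\in b_ie_i+V_{i-1},\qquad 0<b_i\le\lambda_d(\Lambda).
\]
\end{lemma}

\begin{proof}
Take independent $w_1,\dots,w_d\in\Lambda$ of length at most
$\lambda_d(\Lambda)$, and choose coordinates in which $w_1,\dots,w_i$ span
$V_i$. The group $\Lambda\cap V_i$ has rank $i$. The $i$th coordinate maps it,
with kernel $\Lambda\cap V_{i-1}$, onto a finitely generated subgroup of $\R$
of rank one. Call this subgroup $b_i\Z$, with $b_i>0$. It contains the nonzero
$i$th coordinate of $w_i$, so $b_i\le|w_i|$. Choose $v_i\in\Lambda\cap V_i$
with $i$th coordinate $b_i$. By induction, $v_1,\dots,v_i$ generate
$\Lambda\cap V_i$.
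\end{proof}

Theorem~\ref{thm:main} is invariant under rotations and dilations. In Sections
\ref{sec:replacement}--\ref{sec:assembly} we therefore fix such a basis and
assume $\lambda_d(\Lambda)=1$. Then $b_i\le1$ and
$\det\Lambda=b_1\cdots b_d$.

\subsection{Estimates from the literature}

\paragraph{The continuous endpoint theorem.}
The revised version of \cite{WYZZZ} proves
\begin{equation}
 \sup_{d\ge1}\Cd<\infty .
 \label{eq:known}
\end{equation}
We use \eqref{eq:known} only for Corollary~\ref{cor:main}. Theorem~C of the
original version gives $\Cd\le C(1+\log\log(3+d))$, which by itself yields the
corollary with that constant.

We also use two elementary facts. First, $\Cd\ge1$, since $\Max F\ge|F|$ almost
everywhere. Second, every finite positive measure satisfies
\begin{equation}
 |\{\Max\mu>\alpha\}|\le\Cd\|\mu\|/\alpha .
 \label{eq:measures}
\end{equation}
Indeed, if $\eta_\delta=\one_{\delta B}/|\delta B|$, then
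$\Max\mu\le\liminf_{\delta\to0}\Max(\mu*\eta_\delta)$ pointwise, and Fatou's
lemma applies.

\paragraph{Transference to quotients.}
The following is a case of Calder\'on's principle \cite{Calderon}.

\begin{lemma}[transference]
\label{lem:transference}
Let $\pi$ be a homomorphism from $\Z^d$ to a countable abelian group $G$, and
let $\omega_1,\dots,\omega_m$ be finitely supported measures on $\Z^d$. The
weak type $(1,1)$ norm of $F\mapsto\max_j|\pi_*\omega_j*F|$ on $G$ is at most
that of $f\mapsto\max_j|\omega_j*f|$ on $\Z^d$. The same holds for the $\ell^p$
norms.
\end{lemma}

\begin{proof}
Let the $\omega_j$ be supported in $[-R_0,R_0]^d$. For $g\in G$ put
$f_g(x)=F(g+\pi(x))\one_{[-R,R]^d}(x)$. Then
$\omega_j*f_g(x)=(\pi_*\omega_j*F)(g+\pi(x))$ for $x\in[-R+R_0,R-R_0]^d$.
Apply the inequality on $\Z^d$ to $f_g$, sum over $g$, divide by $(2R+1)^d$,
and let $R\to\infty$.
\end{proof}

\section{Replacing one coordinate at a time}
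\label{sec:replacement}

\begin{definition}[intermediate measures]
For $0\le i\le d$ define a measure $\nu_i$ on $\R^d$ by
\[
 \int F\,d\nu_i=b_{i+1}\cdots b_d\sum_{n_{i+1},\dots,n_d\in\Z}
 \int_{V_i}F(w+n_{i+1}v_{i+1}+\dots+n_dv_d)\,dw ,
\]
where $V_0$ carries a unit mass.
\end{definition}

Thus $\nu_0$ is $\det\Lambda$ times counting measure on $\Lambda$, and $\nu_d$
is Lebesgue measure. Each $\nu_i$ is invariant under translation by $\Lambda$.

\begin{lemma}[replacement estimate]
\label{lem:replacement}
Let $k\ge2$, and let $F\in C^k(\R^d)$ have rapidly decreasing derivatives of
orders $0,\dots,k$. Then
\[
 \Big|\int F\,d\nu_0-\int F\,d\nu_d\Big|
 \le\sum_{i=1}^d\int|\partial_i^kF|\,d\nu_i .
\]
\end{lemma}

\begin{proof}
For a function $g$ of one variable with the same regularity, and $0<b\le1$,
Poisson summation gives
\begin{equation}
 \Big|b\sum_{n\in\Z}g(nb)-\int_\R g\Big|
 \le\sum_{n\ne0}|\widehat g(n/b)|
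 \le\sum_{n\ne0}\Big(\frac b{2\pi|n|}\Big)^k\|g^{(k)}\|_1
 \le\|g^{(k)}\|_1 .
 \label{eq:poisson}
\end{equation}
Fix $i$ and $n_{i+1},\dots,n_d$. Put $p=\sum_{l>i}n_lv_l$ and
\[
 g(s)=\int_{V_{i-1}}F(w+se_i+p)\,dw .
\]
Since $v_i-b_ie_i\in V_{i-1}$, the terms with these indices contribute
$b_{i+1}\cdots b_d\cdot b_i\sum_ng(nb_i)$ to $\int F\,d\nu_{i-1}$. They
contribute $b_{i+1}\cdots b_d\int g$ to $\int F\,d\nu_i$. Apply
\eqref{eq:poisson} and sum over $n_{i+1},\dots,n_d$ to get
\[
 \Big|\int F\,d\nu_{i-1}-\int F\,d\nu_i\Big|\le\int|\partial_i^kF|\,d\nu_i .
\]
Now sum over $i$.
\end{proof}

Let $\varphi_\sigma(s)=(2\pi\sigma^2)^{-1/2}e^{-s^2/(2\sigma^2)}$ and
$g_\sigma(z)=\prod_{l=1}^d\varphi_\sigma(z_l)$.

\begin{lemma}[Gaussian moments]
\label{lem:gaussian}
If $\sigma^2\ge\log(2d)$, $k\ge1$ and $1\le i\le d$, then
\[
 \int\big(1+|z_i|/\sigma\big)^kg_\sigma(z)\,d\nu_i(z)\le(C\sqrt k)^k .
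\]
\end{lemma}

\begin{proof}
Integration over $V_i$ removes the coordinates $z_1,\dots,z_i$ and produces the
factor $\int(1+|s|)^k\varphi_1(s)\,ds\le(C\sqrt k)^k$. For $a\in\R$ and
$0<b\le1$, Poisson summation gives
\[
 b\sum_{n\in\Z}\varphi_\sigma(a+nb)
 \le1+2\sum_{n\ge1}e^{-2\pi^2\sigma^2n^2}\le1+\frac1d .
\]
Among the remaining coordinates, $n_{i+1}$ affects only $z_{i+1}$. Sum over
$n_{i+1}$ first, then over $n_{i+2}$, and so on. These sums contribute at most
$(1+1/d)^{d-i}\le e$.
\end{proof}

\section{The sampling principle for level sets}
\label{sec:sampling}

Nothing in this section is specific to balls. Fix an integer $k\ge2$, a number
$0<\eps\le1/2$, and positive Schwartz functions $K_1,\dots,K_m$. Suppose that
positive continuous functions $W_{i,j}$ satisfy
\begin{equation}
 |\partial_i^rK_j|\le r!\,W_{i,j}^r\,K_j,
 \qquad 1\le r\le k,\quad 1\le i\le d,\quad 1\le j\le m .
 \label{eq:kernel-hyp}
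\end{equation}
Fix also positive integers $q_1,\dots,q_m$ with
\begin{equation}
 \sum_{j=1}^m(1-\eps)^{q_j}\le\frac12 .
 \label{eq:q-hyp}
\end{equation}

\begin{theorem}[sampling principle]
\label{thm:sampling}
There is an absolute constant $C_0$ such that every finitely supported positive
measure $\mu$ on $\Lambda$ satisfies
\[
 \det\Lambda\cdot\#\Big\{x\in\Lambda:\max_jK_j*\mu(x)\ge1\Big\}
 \le\Big|\Big\{\xi\in\R^d:\max_jK_j*\mu(\xi)>1-\eps\Big\}\Big|
 +\mathcal E\|\mu\|,
\]
where
\[
 \mathcal E=(C_0k)^k\sum_{i=1}^d\sum_{j=1}^mq_j^k\int W_{i,j}^kK_j\,d\nu_i .
\]
\end{theorem}

Let $\Psi$ be the convolution of $\one_{[3/4,\infty)}$ with $k+1$ copies of the
uniform probability density on a centered interval of length $1/(2k+2)$. Then
$\Psi\in C^k(\R)$ takes values in $[0,1]$, vanishes on $(-\infty,1/2]$, and
equals $1$ on $[1,\infty)$. The derivative of each uniform density is a measure
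of total variation $4k+4\le8k$. Hence
\begin{equation}
 |\Psi^{(l)}|\le(8k)^l,\qquad 1\le l\le k .
 \label{eq:cutoff}
\end{equation}
We may assume $\mu\ne0$. Set
\[
 u_j=K_j*\mu,\qquad S=\sum_{j=1}^mu_j^{q_j},\qquad \Phi=\Psi(S).
\]

\begin{lemma}[linear bound for the nonlinear derivative]
\label{lem:derivative}
With $C_0=4e^{96}$, for every $x\in\R^d$ and $1\le i\le d$,
\[
 |\partial_i^k\Phi(x)|
 \le(C_0k)^k\sum_{j=1}^mq_j^k\,\big(W_{i,j}^kK_j\big)*\mu(x).
\]
\end{lemma}

\begin{proof}
If $S(x)>1$, then $\Phi=1$ near $x$ and there is nothing to prove. Suppose
$S(x)\le1$, so that $u_j(x)\le1$ for every $j$. Define $A>0$ by
\[
 A^k=\sum_jq_j^k\,(W_{i,j}^kK_j)*\mu(x).
\]
By \eqref{eq:kernel-hyp} and H\"older's inequality, for $1\le r\le k$,
\begin{equation}
 \frac{|\partial_i^ru_j(x)|}{r!}
 \le\big((W_{i,j}^kK_j)*\mu(x)\big)^{r/k}\,u_j(x)^{1-r/k}
 \le\Big(\frac A{q_j}\Big)^r .
 \label{eq:holder}
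\end{equation}

Let $P_j$ be the Taylor polynomial of degree $k$ at $0$ of
$\zeta\mapsto u_j(x+\zeta e_i)$. For complex $\zeta$ with $|\zeta|\le1/(2A)$,
\eqref{eq:holder} gives
\[
 |P_j(\zeta)-u_j(x)|\le\sum_{r\ge1}(2q_j)^{-r}\le\frac1{q_j}.
\]
Therefore $|P_j(\zeta)|\le(1+2/q_j)\max\{u_j(x),1/2\}$. Using
\eqref{eq:q-hyp} and $\eps\le1/2$, we obtain on this disc
\[
 \Big|\sum_jP_j(\zeta)^{q_j}\Big|
 \le e^2\Big(S(x)+\sum_j2^{-q_j}\Big)\le\frac32e^2<12 .
\]
The polynomial on the left has the same derivatives at $0$, through order $k$,
as $\zeta\mapsto S(x+\zeta e_i)$. Cauchy's estimate gives
\[
 \frac{|\partial_i^rS(x)|}{r!}\le12\,(2A)^r,\qquad 1\le r\le k .
\]
The chain rule reads
\[
 \frac{\partial_i^k\Phi}{k!}
 =\sum_{l=1}^k\frac{\Psi^{(l)}(S)}{l!}
 \sum_{\substack{r_1+\dots+r_l=k\\ r_1,\dots,r_l\ge1}}
 \ \prod_{h=1}^l\frac{\partial_i^{r_h}S}{r_h!}.
\]
The inner sum has at most $2^k$ terms. By \eqref{eq:cutoff},
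\[
 \frac{|\partial_i^k\Phi(x)|}{k!}
 \le(4A)^k\sum_{l\ge1}\frac{(96k)^l}{l!}\le(4e^{96}A)^k .
\]
Since $k!\le k^k$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
If some $u_j\ge1$, then $S\ge1$. If every $u_j\le1-\eps$, then $S\le1/2$ by
\eqref{eq:q-hyp}. Thus
\begin{equation}
 \one_{\{\max_ju_j\ge1\}}\le\Phi\le\one_{\{\max_ju_j>1-\eps\}} .
 \label{eq:sandwich}
\end{equation}
In particular $\Phi$ is a $C^k$ function of compact support. Since $\mu$ is
carried by $\Lambda$ and $\nu_i$ is $\Lambda$-invariant,
\[
 \int(W_{i,j}^kK_j)*\mu\,d\nu_i=\|\mu\|\int W_{i,j}^kK_j\,d\nu_i .
\]
Lemmas~\ref{lem:replacement} and~\ref{lem:derivative} now give
\[
 \Big|\int\Phi\,d\nu_0-\int\Phi\,d\nu_d\Big|\le\mathcal E\|\mu\| .
\]
Combine this with \eqref{eq:sandwich}.
\end{proof}

\section{Smoothed balls and lattice point counts}
\label{sec:kernels}

Fix $0<\eps\le1/3$ and put
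\begin{equation}
 L=\log(d/\eps)\ge1,\qquad k=\lceil4L\rceil,\qquad
 \gamma=(1-\eps/d)^{-1/2}.
 \label{eq:parameters}
\end{equation}
Then
\begin{equation}
 e^{-k}\le(\eps/d)^4,\qquad e^{\eps/(2d)}\le\gamma<2,\qquad
 \gamma^d\le(1-\eps)^{-1/2}\le1+\eps .
 \label{eq:parameter-bounds}
\end{equation}
For $t>0$ write $\sigma=t/\sqrt d$, and define
\[
 \kappa(y)=\frac1{1+e^y},\qquad
 s_t(z)=\frac{|z|^2}{\sigma^2}-d,\qquad
 K_t(z)=\frac{\kappa\big(s_t(z)/\eps^2\big)}{|tB|}.
\]
The function $K_t$ is positive and belongs to the Schwartz class.

\begin{lemma}[the smoothed ball]
\label{lem:kernel}
Let $t>0$.

\emph{(i) Comparison with balls.} Pointwise,
\begin{equation}
 |\gamma^{-1}tB|\,K_{t/\gamma}-2\eps|tB|\,K_t
 \le\one_{tB}\le\frac{|\gamma tB|}{1-\eps}\,K_{\gamma t}.
 \label{eq:ball-sandwich}
\end{equation}

\emph{(ii) Mass.} One has $\int K_t=1+O(\eps)$, and
$K_t*\mu\le(1+C\eps)\Max\mu$ for every positive measure $\mu$.

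\emph{(iii) Gaussian majorant.} One has $K_t\le C\sqrt d\,g_\sigma$.

\emph{(iv) Derivatives.} For $r\ge1$ and $1\le i\le d$,
\[
 |\partial_i^rK_t|\le r!\,W_{i,t}^r\,K_t,\qquad
 W_{i,t}(z)=\frac{12}{\eps^2\sigma}\Big(1+\frac{|z_i|}\sigma\Big).
\]
\end{lemma}

\begin{proof}
For (i), note that $e^{-1/\eps}\le\eps$. On $tB$ we have
$s_{\gamma t}\le-\eps$, so
$\kappa(s_{\gamma t}/\eps^2)\ge\kappa(-1/\eps)\ge1-\eps$. This is the second
inequality. The first is clear on $tB$, because $\kappa\le1$. Outside $tB$ we
have $s_t\ge0$ and
\[
 s_{t/\gamma}=\gamma^2s_t+d(\gamma^2-1)\ge s_t+\eps .
\]
Since $e^{-y}/2\le\kappa(y)\le e^{-y}$ for $y\ge0$, it follows there that
$\kappa(s_{t/\gamma}/\eps^2)\le2\eps\,\kappa(s_t/\eps^2)$.

For (ii), put $r(y)=t(1+\eps^2y/d)^{1/2}$. Then
$|r(y)B|\le e^{\eps^2y/2}|tB|$, and
\[
 K_t=\frac1{|tB|}\int_{-d/\eps^2}^\infty\one_{r(y)B}\,\big(-\kappa'(y)\big)\,dy .
\]
The function $-\kappa'$ is a probability density bounded by $e^{-|y|}$, so
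$\int_\R e^{\eps^2y/2}(-\kappa'(y))\,dy\le1+C\eps$. This proves both upper
bounds. The lower bound for $\int K_t$ follows from \eqref{eq:ball-sandwich}
and \eqref{eq:parameter-bounds}.

For (iii), use $\kappa(s/\eps^2)\le\min\{1,e^{-s/\eps^2}\}\le e^{-s/2}$ and
Stirling's formula:
\[
 \kappa\big(s_t(z)/\eps^2\big)\le e^{d/2}e^{-|z|^2/(2\sigma^2)},\qquad
 \frac1{|tB|}=\frac{\Gamma(d/2+1)}{(\pi t^2)^{d/2}}
 \le C\sqrt d\,e^{-d/2}(2\pi\sigma^2)^{-d/2}.
\]

It remains to prove (iv). Replace $z_i$ by $z_i+\zeta$, where $\zeta$ is
complex and $|\zeta|\le3/W_{i,t}(z)$. The argument of $\kappa$ changes by
\[
 h=\frac{2z_i\zeta+\zeta^2}{\eps^2\sigma^2},\qquad
 |h|\le\frac12+\frac1{16}<\frac35 .
\]
For such $h$ one has $\Re e^h\ge e^{-3/5}\cos(3/5)>1/3$. Hence
$|1+e^{y+h}|\ge(1+e^y)/3$ for real $y$. So $K_t(z+\zeta e_i)$ is holomorphic on
the disc and bounded there by $3K_t(z)$. Cauchy's estimate gives
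$|\partial_i^rK_t|\le3\,r!\,(W_{i,t}/3)^rK_t$, which implies (iv).
\end{proof}

Parts (iii) and (iv), together with Lemma~\ref{lem:gaussian}, yield
\begin{equation}
 \int W_{i,t}^kK_t\,d\nu_i
 \le\sqrt d\,\Big(\frac{C\sqrt k}{\eps^2\sigma}\Big)^k
 \qquad\text{whenever }\sigma^2\ge\log(2d).
 \label{eq:moment}
\end{equation}

\begin{proposition}[lattice points in large balls]
\label{prop:count}
There is an absolute constant $C_1$ such that, for
$t\ge C_1\eps^{-3}\sqrt d\,L^{5/2}$,
\[
 \det\Lambda\cdot\#(\Lambda\cap tB)=\big(1+O(\eps)\big)|tB| .
\]
\end{proposition}

\begin{proof}
Let $r\ge t/2$. By Lemma~\ref{lem:replacement}, Lemma~\ref{lem:kernel}(iv) and
\eqref{eq:moment},
\[
 \Big|\int K_r\,d\nu_0-\int K_r\,d\nu_d\Big|
 \le d^{3/2}\Big(\frac{Ck^{3/2}\sqrt d}{\eps^2r}\Big)^k
 \le d^{3/2}e^{-k}\le\eps,
\]
provided $C_1$ is large. Thus $\int K_r\,d\nu_0=1+O(\eps)$ for
$r=t/\gamma,\ t,\ \gamma t$. Integrate \eqref{eq:ball-sandwich} against $\nu_0$
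and use \eqref{eq:parameter-bounds}.
\end{proof}

\section{Proof of the endpoint theorem}
\label{sec:assembly}

\subsection{The upper bound}

It suffices to prove $\W(\Lambda,T)\le(1+O(\eps))\Cd$ for all $\eps$ below a
small absolute constant. Replacing $\eps$ by a small fixed multiple of $\eps$
then changes only the constant in \eqref{eq:threshold}. By positivity and
monotone convergence, we may take $f\ge0$ with finite support. Put
\[
 \mu=\det\Lambda\sum_{y\in\Lambda}f(y)\delta_y,\qquad
 t_j=\gamma^jT,\qquad \sigma_j=t_j/\sqrt d\qquad(j\ge0).
\]

\paragraph{Reduction to smoothed balls.}
Given $t\ge T$, choose $j\ge2$ with $t_{j-2}\le t<t_{j-1}$. By
\eqref{eq:ball-sandwich} and \eqref{eq:parameter-bounds},
\[
 \one_{tB}\le\one_{t_{j-1}B}\le(1+C\eps)|tB|\,K_{t_j}.
\]
Proposition~\ref{prop:count} therefore gives, for $x\in\Lambda$,
\begin{equation}
 \sup_{t\ge T}M_tf(x)
 =\sup_{t\ge T}\frac{\mu(x+tB)}{\det\Lambda\cdot\#(\Lambda\cap tB)}
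 \le(1+C\eps)\sup_{j\ge1}K_{t_j}*\mu(x).
 \label{eq:reduction}
\end{equation}

\paragraph{Choice of the exponents.}
Let
\[
 q_j=\big\lceil\eps^{-1}\log(4j^2)\big\rceil,\qquad j\ge1 .
\]
Then $\sum_j(1-\eps)^{q_j}\le\sum_j(4j^2)^{-1}<1/2$, so \eqref{eq:q-hyp} holds
for every $m$. Put $D=4d/\eps$. By \eqref{eq:parameter-bounds},
$\sigma_j\ge\sigma_0e^{2j/D}$. Also
\[
 \log(2j)\le\log(2D)+j/D\le4Le^{j/D}.
\]
Hence
\[
 \frac{q_j}{\sigma_j}\le\frac{CL}{\eps\sigma_0}\,e^{-j/D},\qquad
 \sum_{j\ge1}\Big(\frac{q_j}{\sigma_j}\Big)^k
 \le D\Big(\frac{CL}{\eps\sigma_0}\Big)^k .
\]
Apply Theorem~\ref{thm:sampling} to $K_{t_1},\dots,K_{t_m}$, with
$W_{i,j}=W_{i,t_j}$ and with $k$ as in \eqref{eq:parameters}. By
\eqref{eq:moment},
\[
 \mathcal E\le d^{3/2}D\Big(\frac{Ck^{3/2}L}{\eps^3\sigma_0}\Big)^k
 \le\frac{4d^{5/2}}\eps\Big(\frac{CL^{5/2}}{\eps^3\sigma_0}\Big)^k .
\]
If the constant in \eqref{eq:threshold} is large, the last bracket is at most
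$1/e$. Then \eqref{eq:parameter-bounds} gives $\mathcal E\le4\eps^3\le\eps$,
uniformly in $m$.

\paragraph{Conclusion.}
Use the measure $\mu/\alpha$ in Theorem~\ref{thm:sampling} and let
$m\to\infty$. With Lemma~\ref{lem:kernel}(ii) and \eqref{eq:measures},
\begin{align*}
 \det\Lambda\cdot\#\Big\{x\in\Lambda:\sup_jK_{t_j}*\mu(x)>\alpha\Big\}
 &\le\Big|\Big\{\Max\mu>\frac{1-\eps}{1+C\eps}\,\alpha\Big\}\Big|
   +\frac{\eps\|\mu\|}\alpha\\
 &\le\big((1+C\eps)\Cd+\eps\big)\frac{\|\mu\|}\alpha .
\end{align*}
Now $\|\mu\|=\det\Lambda\,\|f\|_1$ and $\Cd\ge1$. Together with
\eqref{eq:reduction}, this proves $\W(\Lambda,T)\le(1+O(\eps))\Cd$.

\subsection{The lower bound and the corollary}

The lower bound holds for every $T$, by the Riemann sum argument of
\cite{KMPW}. Let $F\ge0$ be continuous with compact support, let
$r_1,\dots,r_m>0$, and write $F_j$ for the convolution of $F$ with
$\one_{r_jB}/|r_jB|$. Put $f_R(x)=F(x/R)$ on $\Lambda$. As $R\to\infty$,
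\[
 \sup_{x\in\Lambda}|M_{Rr_j}f_R(x)-F_j(x/R)|\to0,\qquad
 R^{-d}\det\Lambda\,\|f_R\|_1\to\|F\|_1,
\]
and eventually $Rr_j\ge T$. Count the points of $R^{-1}\Lambda$ in the open set
$\{\max_jF_j>\alpha\}$. This gives
\[
 |\{\max_jF_j>\alpha\}|\le\W(\Lambda,T)\|F\|_1/\alpha .
\]
The estimate extends to all nonnegative $F\in L^1$ by density. Letting the
radii exhaust the positive rationals gives $\Cd\le\W(\Lambda,T)$. This
completes the proof of Theorem~\ref{thm:main}.

For Corollary~\ref{cor:main}, take $\eps=1/3$ and use \eqref{eq:known}. In the
ellipsoid statement write $E=A^{-1}B$ and $\Lambda=A\Z^d$. The hypothesis gives
$|Ae_i|\le1/T_d$, so $\lambda_d(\Lambda)\le1/T_d$, and \eqref{eq:threshold}
holds with $T=1$. \qed

\section{Radii below the threshold}
\label{sec:below}

\subsection{Small perturbations of the integer lattice}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $1\le j\le J$ put
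\[
 I_j=\{2^{j-1},\dots,2^j-1\},\qquad U_j=I_1\cup\dots\cup I_j,\qquad
 \theta_j=\delta(2n)^{-j}.
\]
Let $a_i=(1-\theta_j)^{1/2}$ for $i\in I_j$, and $a_i=1$ for $i\notin U_J$.
Identify the lattice with $\Z^d$. The squared length of $x$ becomes
\[
 Q(x)=|x|^2-\sum_{j=1}^J\theta_j\sum_{i\in I_j}x_i^2 .
\]
We use the balls $B_j=\{x\in\Z^d:Q(x)\le n-\theta_j\}$, whose radii lie between
$\sqrt{n-1}$ and $\sqrt n$. We claim that
\begin{equation}
 B_j=\{x:|x|^2\le n-1\}\cup
 \{x:|x|^2=n,\ x_i\ne0\text{ for some }i\in U_j\}.
 \label{eq:perturbed-ball}
\end{equation}
Points with $|x|^2\le n-1$ clearly belong to $B_j$. If $|x|^2\ge n+1$, then
$Q(x)\ge(n+1)(1-\frac1{2n})\ge n$, so $x\notin B_j$. Suppose $|x|^2=n$. Then
$n-Q(x)\ge\theta_j$ if some coordinate in $U_j$ is nonzero, and
$n-Q(x)\le\theta_j/2$ otherwise. This proves \eqref{eq:perturbed-ball}.

Let $Y=\{x\in\Z^d:|x|^2\le n-1\}$. Fix $i$. Moving $x_i$ one step toward zero
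maps $\{x:|x|^2\le n,\ x_i\ne0\}$ into $Y$, at most two to one. Hence
\[
 \#B_j\le(1+2\,\#U_j)\,\#Y\le2^{j+1}\,\#Y .
\]
A point of $Y$ has fewer than $n$ nonzero coordinates. By symmetry, the
proportion of points of $Y$ that do not vanish on $U_J$ is at most
$2^Jn/d\le1/2$. If $y\in Y$ vanishes on $U_J$ and $i\in I_j$, then
$y+e_i\in B_j$. This produces at least $2^{j-2}\,\#Y$ distinct points of $B_j$.

Define $\pi:\Z^d\to\Z^J$ by $\pi(x)_j=\sum_{i\in I_j}x_i$. The points just
produced are all sent to the $j$th unit vector. So if $\omega_j$ is the uniform
probability measure on $B_j$, then $\pi_*\omega_j$ gives that vector mass at
least $1/8$. Consequently $\max_j\pi_*\omega_j*\delta_0\ge1/8$ at $J$ distinct
points. Lemma~\ref{lem:transference} finishes the proof.
\end{proof}

\subsection{Convolution powers}

\begin{proof}[Proof of Proposition~\ref{prop:powers}]
Choose $y_1,y_2,\ldots\in G$ whose empirical measures converge to $\rho$ in
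$\ell^1(G)$; almost every independent sample from $\rho$ will do. Define
$\pi_d:\Z^d\to G$ by $\pi_d(e_i)=y_i$. Let $\omega_{d,n}$ be the uniform
probability measure on $\Z^d\cap\sqrt n\,B$, and let $\tau_d$ be the uniform
probability measure on $\{\pm e_1,\dots,\pm e_d\}$. Since $\rho$ is symmetric,
$(\pi_d)_*\tau_d\to\rho$ in $\ell^1(G)$.

Fix $n$ and let $d\to\infty$. The ball contains $2^n\binom dn$ points with
exactly $n$ nonzero coordinates, all equal to $\pm1$. The number of its other
points is at most a constant depending on $n$ times $d^{n-1}$. Also, $n$
independent steps with law $\tau_d$ use distinct coordinates with probability
tending to $1$. Hence $\|\omega_{d,n}-\tau_d^{*n}\|_1\to0$, and therefore
$(\pi_d)_*\omega_{d,n}\to\rho^{*n}$ in $\ell^1(G)$.

For fixed $N$, Lemma~\ref{lem:transference} and Fatou's lemma give
\[
 \#\Big\{g\in G:\max_{n\le N}|\rho^{*n}*F(g)|>\alpha\Big\}
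 \le\liminf_{d\to\infty}\W(\Z^d,0)\,\frac{\|F\|_1}\alpha .
\]
Let $N\to\infty$.
\end{proof}

\end{document}
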